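# Approximating Holant on Domain Size 3: A Universality Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact evaluation of Holant problems obeys dichotomy theorems, on the Boolean domain and for $\mathrm{Holant}^*$ on domain size 3. We prove that approximate evaluation is universal. For every function $f$ in #P, or more generally in GapP, there is a finite set $\mathcal G$ of symmetric, real-valued constraint functions on domain size 3 such that $\mathrm{Holant}_3(\mathcal G)$ and $f$ are equivalent under approximation-preserving reductions. For $f\in\#\mathrm P$, the same holds with nonnegative functions on domain size 6, and with symmetric $\{0,1\}$-valued functions of arity 4 on a domain depending on $f$. Unless $\mathrm{NP}=\mathrm{RP}$, each of these classes contains infinitely many levels of approximability.

## 1 Introduction

Holant problems [9] are sums of products over edge assignments of a graph. A set $\mathcal F$ of constraint functions on a finite domain is fixed. An input places a function from $\mathcal F$ at each vertex, and the output is the sum, over all assignments to the edges, of the product of the vertex values. The framework includes counting matchings, counting edge colorings, and all counting constraint satisfaction problems (#CSP).

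For exact evaluation, the classification program has repeatedly found that every problem in a class is either in polynomial time or #P-hard. This holds for #CSP on every domain [6] and for complex-valued Holant on the Boolean domain [19]. On domain size 3 it holds for $\mathrm{Holant}^*$, where all unary functions are available. This was proved for one symmetric ternary function [10], then by Cai and Ihm for sets of real symmetric functions [7], and recently for sets of complex symmetric functions [8].

Most Holant problems are #P-hard, so the next question is which of them can be approximated. Here too there are classification theorems. Dyer, Goldberg and Jerrum [14] proved that unweighted Boolean #CSP has at most three levels of approximability. Chen et al. [11] studied #CSP with all nonnegative unary functions available. Backens and Goldberg [1] classified the approximability of complex-valued Boolean $\mathrm{Holant}^*$. Bordewich [5] showed that #P has infinitely many levels unless $\mathrm{NP}=\mathrm{RP}$, but his problems come from diagonalization, and they do not exclude a finite classification of Holant problems.

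In this paper we show that every level of approximability in #P is attained by a Holant problem. This already happens for the constraint functions studied in [7], namely real symmetric functions on domain size 3, when the unary functions are not added.

It is easy to simulate a machine on inputs of a prescribed shape. The difficulty is that the graph is arbitrary, and the constraints that simulate the machine can produce a much harder problem on other graphs. We therefore add terms that cancel exactly on the intended graphs. On every other graph, they leave a value that can be approximated in polynomial time. On domain size 3 the Holant value takes the form $C\cdot(P\pm1)$, where $C$ is explicit and $P$ is a normalized Boolean Holant value. The main technical step is to design symmetric Boolean functions for which $P$ is bounded away from 1 on every unintended graph.

Several ingredients have precedents. Feder and Vardi [16] and Bodirsky and Grohe [4] proved universality theorems for extensions of decision CSP. Checking a grid locally and then running a machine on it is a familiar device in distributed computing [2]. Our estimates for small weights use the standard polymer method [12, 18] and its algorithmic form [3, 21].

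We give three examples. There is a Holant problem on domain size 3 whose approximation is equivalent to graph isomorphism, since counting isomorphisms is equivalent to deciding isomorphism [20]. There is one equivalent to integer factoring, since the decision version of factoring has unique witnesses. There is also one equivalent to approximately counting independent sets in bipartite graphs.

## 2 Preliminaries

### 2.1 Definitions

A *signature* of arity $k$ on a finite domain $D$ is a function from $D^k$ to the real algebraic numbers. It is *symmetric* if it is invariant under permutations of its variables. A *signature grid* $\Omega$ over $\mathcal F$ is a graph $(V,E)$, with loops and parallel edges allowed. Each vertex $v$ carries a signature $\mathbf F_v\in\mathcal F$ whose variables are the half-edges at $v$. Its value is
$$\mathrm{Holant}_\Omega=\sum_{\sigma:E\to D}\ \prod_{v\in V}\mathbf F_v(\sigma|_{E(v)}).$$
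We write $\mathrm{Holant}(\mathcal F)$ for the map $\Omega\mapsto \mathrm{Holant}_\Omega$, with a subscript for the domain size when needed.

A number $y$ is an *$\varepsilon$-approximation* of $z$ if $|y-z|\le\varepsilon|z|$, where $0<\varepsilon<1$. We write $f\le_{\rm AP}g$ if a deterministic algorithm computes an $\varepsilon$-approximation of $f(x)$ in time polynomial in $|x|$ and $1/\varepsilon$, using an oracle for $\delta$-approximations of $g$ with $1/\delta$ polynomially bounded. For counting problems, this is a special case of the AP-reductions of [13], so it preserves the existence of a fully polynomial randomized approximation scheme (FPRAS). We write $\equiv_{\rm AP}$ for reductions in both directions.

The Holant value is a product over connected components, so our reductions only need to treat connected grids.

The class GapP consists of the differences of two #P functions [17].

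### 2.2 Notation

A symmetric Boolean signature is written $[f_0,\dots,f_k]$, where $f_i$ is its value at Hamming weight $i$. As in [7], the domain of size 3 is $\{\mathsf B,\mathsf G,\mathsf R\}$. We identify $\mathsf B,\mathsf G$ with $0,1$.

For a Boolean signature $\mathbf G$ and a number $c$, let $\mathbf G\oplus c$ agree with $\mathbf G$ on Boolean inputs, equal $c$ on the all-$\mathsf R$ input, and vanish elsewhere. It is symmetric if $\mathbf G$ is. If a connected grid carries the signatures $\mathbf G_v\oplus c_v$, then
$$\mathrm{Holant}_\Omega=Z+\prod_v c_v, \tag{1}$$
where $Z$ is the value of the Boolean grid carrying the $\mathbf G_v$.

For a Boolean grid and $W\subseteq V$, let $Z(W)$ be the Holant sum restricted to assignments that are 0 on every edge meeting $V\setminus W$.

### 2.3 Known Theorems

**Theorem 2.1** ([15], [22]). *The number of solutions of one equation of degree at most 2 over $\mathbb F_2$ is computable in polynomial time. If it is nonzero, then at least a quarter of all points are solutions.*

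**Theorem 2.2** ([5]). *If $\mathrm{NP}\ne\mathrm{RP}$, then #P contains infinitely many equivalence classes under randomized AP-reductions.*

### 2.4 Miscellaneous

The next proposition is standard. We include a proof of the form we need.

**Proposition 2.3.** *For every $\Delta$ there is $\lambda>0$ with the following properties. Consider a Boolean grid of maximum degree at most $\Delta$. Suppose its signatures equal 1 on the zero input, and have complex values of modulus at most $\lambda$ elsewhere.*

1. *For all $v\in W\subseteq V$, we have $Z(W-v)\neq0$ and $|Z(W)/Z(W-v)-1|\le 1/2$.*
2. *For a fixed finite set of rational signatures satisfying the bound $\lambda/2$, the value $Z(V)$ can be $\varepsilon$-approximated in time polynomial in $|V|$ and $1/\varepsilon$.*

*Proof.* If some edge at $v$ has value 1, let $\gamma$ be the vertex set of the component of $v$ formed by the edges of value 1. Then
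$$Z(W)=Z(W-v)+\sum_{\gamma\ni v}\mathrm{wt}(\gamma)\,Z(W\setminus\gamma), \tag{2}$$
where $|\mathrm{wt}(\gamma)|\le(2^\Delta\lambda)^{|\gamma|}$. At most $\Delta^{2j}$ connected sets of size $j$ contain $v$. By induction on $|W|$, we have $|Z(W\setminus\gamma)/Z(W-v)|\le2^{|\gamma|-1}$. Part 1 follows when $2^{\Delta+1}\Delta^2\lambda\le1/2$.

For part 2, multiply all values on nonzero inputs by a variable $s$. Each ratio $Z(W-v)/Z(W)$ is analytic and bounded by 2 for $|s|\le2$. Its first $L$ Taylor terms therefore give its value at $s=1$ with error $O(2^{-L})$.

Equation (2) computes these terms recursively. A set $\gamma$ of size $j$ has the factor $s^j$, and it requires $j-1$ other ratios to $L-j$ terms. The recursion takes $2^{O(L)}$ steps. Take $L=O(\log(|V|/\varepsilon))$, and write $1/Z(V)$ as a product of $|V|$ ratios. ∎

Suppose the signatures depend polynomially on $t$, satisfy these bounds for $|t|\le t_0$, and vanish on nonzero inputs at $t=0$. Let $\log Z(W)$ be the branch that vanishes at $t=0$. Part 1 gives
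$$|\log Z(W)-\log Z(W\setminus U)|\le|U|\qquad(|t|\le t_0). \tag{3}$$
We also use the Schwarz lemma. If $g$ is analytic, $|g|\le M$ on this disk, and $g\equiv0\pmod{t^k}$, then $|g(t)|\le M(|t|/t_0)^k$.

## 3 Statement of the Universality Theorem

**Theorem 3.1.** *For every $f\in\mathrm{GapP}$ there is a finite set $\mathcal G$ of real-valued symmetric signatures on domain size 3 such that*
$$\mathrm{Holant}_3(\mathcal G)\equiv_{\rm AP}f.$$
*If $f\in\#\mathrm P$, then $f$ is also AP-equivalent to $\mathrm{Holant}(\mathcal F)$ for a finite set $\mathcal F$ of each of the following kinds:*

1. *symmetric $\{0,1\}$-valued signatures of arity 4, on a domain depending on $f$;*
2. *nonnegative signatures on domain size 6.*

**Corollary 3.2.** *Suppose $\mathrm{NP}\neq\mathrm{RP}$. Each of the three classes of Holant problems in Theorem 3.1 contains infinitely many pairwise AP-inequivalent problems. Each contains a problem that has no FPRAS and to which #SAT is not AP-reducible.*

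The signatures in $\mathcal G$ take some negative values, and their arities depend on $f$. The theorem makes no claim about the Boolean domain, or about nonnegative signatures on domain sizes 3 to 5. It also does not apply to $\mathrm{Holant}^*$, since a single unary signature can remove one of the two terms in (1).

## 4 Outline of the Proof

In Section 5 we realize $f$ by symmetric signatures of arity 4 on a large domain. One part of the domain tiles a torus with computations. The other part counts the solutions of a quadratic equation, which is solvable whenever the graph has a defect. When this count is nonzero, it dominates the Holant value.

In Section 6 we pass to domain size 3. A symmetric Boolean signature sees only a Hamming weight, so we distinguish variables by using groups of parallel edges of different sizes. We then show that every departure from the intended wiring increases the logarithm of the normalized Boolean value. Bound (3) makes the error terms proportional to the number of defects, independently of the size of the graph.

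Section 7 treats nonnegative signatures on domain size 6, and Section 8 combines the results.

## 5 Signatures of Arity 4

Fix $f\in\mathrm{GapP}$. Choose a nondeterministic machine $M$ with one semi-infinite tape, and a polynomial $p$, such that all computations on input $x$ halt within $p(|x|)$ steps. Each halting state has a weight in $\{1,0,-1\}$, and $f(x)$ is the total weight of the computations. If $f\in\#\mathrm P$, we use only the weights 0 and 1.

Let $K$ be a deterministic polynomial-time machine that visits cell $p(|x|)+1$ before halting. Both machines start in a nonhalting state, move the head at every step, and never leave the tape to the left.

### 5.1 Tiles

A *label* is a tuple $(\tau,a,b,s)$, with *type* $\tau\in\mathbb Z_3^2$, bits $a,b$, and a symbol $s\in\{0,1,\square\}$. It is a *corner* if $a=b=1$. The bits $a$ and $b$ will mark the first column and first row of a rectangle.

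Each label has a finite set of weighted tiles, with colors on the sides N, S, E, W. The N and S colors contain the bit $a$, and the E and W colors contain the bit $b$. The remaining data are as follows.

**The case $b=0$.** There are two tracks, one for $M$ and one for $K$. On each track, a vertical color is a tape symbol, possibly with a state. A horizontal color is empty, or is a state with a direction. On each track a tile does one of three things:

- It copies a symbol, together with a halting state if one is present, from S to N.
- It applies a transition to a nonhalting state and symbol on S, writes the new symbol on N, and sends the new state through one side.
- It copies a symbol without a state from S to N, and attaches a state arriving through one side.

Unused sides are empty. If $a=1$, the W color is empty on both tracks. A transition of $M$ into a halting state has the weight of that state. All other weights are 1.

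**The case $b=1$.** The N color is $s$ on both tracks, with the initial states attached if $a=1$. The S color is any color without a nonhalting state. The E color is $s$. The W color is any symbol, except that $\square$ is forbidden when $a=0$ and $s\ne\square$. The weight is 1.

Let $\rho,\upsilon$ be permutations of a labeled set $V$. A *tiling* chooses a tile for each $v$ that matches the tile of $\rho v$ on the east and the tile of $\upsilon v$ on the north. Its weight is the product of the tile weights.

**Lemma 5.1.** *Suppose $\rho$ and $\upsilon$ commute and together act transitively, and $V$ contains a corner. In polynomial time we can either determine that the total weight of the tilings is 0, or find strings $x_1,\dots,x_k$ such that it is $\prod_i f(x_i)$.*

*Conversely, given $x$, we can construct in polynomial time a labeled torus with one corner, side lengths divisible by 6, and total weight $f(x)$.*

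*Proof.* There is no tiling unless $a$ is invariant under $\upsilon$ and $b$ is invariant under $\rho$. Assume both hold, and fix a corner $c$. Every element has the form $\rho^i\upsilon^jc$. Its bit $a$ depends only on $i$, and its bit $b$ only on $j$.

From any element, move west until $a=1$ and then south until $b=1$. This partitions $V$ into rectangles, one for each corner. The rules at their boundaries make the total weight a product over the rectangles.

Consider one rectangle. Its bottom row must spell $x\square\cdots\square$ for some binary string $x$. Each higher row performs one step of each machine, or keeps a halted machine unchanged. Both machines must halt inside the rectangle.

We can test by simulation whether $K$ does so. If it does not, the weight is 0. If it does, the rectangle is large enough for every computation of $M$ on $x$. Each computation then gives exactly one tiling, so the total weight is $f(x)$.

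For the converse, take a torus large enough for $K$. Put $a=1$ on one column and $b=1$ on one row, and write $x$ along that row starting at the corner, followed by blanks. Assign types by coordinates modulo 3. ∎

### 5.2 The Signatures

A *class* is a pair $\{\tau,\tau+(1,0)\}$ or $\{\tau,\tau+(0,1)\}$ of types. Each type lies in four classes, which we call its E, W, N and S classes. For each label we define a symmetric signature of arity 4 on $D=D_{\rm tile}\sqcup D_{\rm test}$. It vanishes on inputs that meet both parts.

An element of $D_{\rm tile}$ is a class together with a color. The signature vanishes on $D_{\rm tile}^4$ unless its inputs have the four classes of its type, in some order. In that case its value is the weight of the tile with the corresponding colors, or 0 if there is no such tile.

An element of $D_{\rm test}$ is a vector over $\mathbb F_2$. Its coordinates are $\pi$ and $\nu$, one coordinate $\xi_{\tau}$ for each type, two coordinates $\alpha_C,\beta_C$ for each class, and $\ell$ unconstrained coordinates. We choose $2^\ell\ge2|D_{\rm tile}|$.

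At a vertex, let $\langle y\rangle$ denote the sum of coordinate $y$ over the four inputs. Write $\alpha_{\rm E}$ for $\langle\alpha_C\rangle$ when $C$ is the E class of the vertex, and similarly for the other directions and for $\beta$. The signature with label $(\tau,a,b,s)$ equals 1 if the following conditions hold, and 0 otherwise.

1. Each input has $\xi_{\tau'}=0$ for all $\tau'\ne\tau$, and $\alpha_C=\beta_C=0$ whenever $\tau\notin C$.
2. $\alpha_{\rm E}=\alpha_{\rm N}$, $\ \beta_{\rm N}=\alpha_{\rm W}$, and $\beta_{\rm E}=\alpha_{\rm S}$.
3. $\langle\pi\rangle=ab+\langle\xi_\tau\rangle\langle\nu\rangle+\beta_{\rm W}(\beta_{\rm W}+\beta_{\rm S})$.

Let $\mathcal F_f$ be the set of these signatures. A connected grid with $n$ vertices has value $Z_{\rm tile}+Z_{\rm test}$, according to which part of the domain is used.

Call the grid *oriented* if each vertex of type $\tau$ has one edge to each of the types $\tau\pm(1,0)$ and $\tau\pm(0,1)$. The east and north neighbors then define permutations $\rho$ and $\upsilon$, and $Z_{\rm tile}$ is the total weight of the tilings.

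**Lemma 5.2.** *For a connected grid, $Z_{\rm test}$ is computable in polynomial time, and the following hold.*

1. *If $Z_{\rm test}\ne0$, then $|Z_{\rm tile}|\le4^{-n}Z_{\rm test}$.*
2. *If $n\ge3$ and two distinct adjacent vertices have the same type, then $Z_{\rm test}\ne0$.*
3. *In an oriented grid, $Z_{\rm test}=0$ if and only if the number of corners is odd and $\rho\upsilon=\upsilon\rho$.*

*Proof.* Conditions 1 and 2 define a linear space $L$ of assignments to the coordinates $\nu,\xi,\alpha,\beta$. On $L$ put
$$Q=\sum_v\big(\langle\xi_\tau\rangle\langle\nu\rangle+\beta_{\rm W}(\beta_{\rm W}+\beta_{\rm S})\big),$$
where each summand is evaluated at $v$. Let $c$ be the number of corners.

The grid is connected and has $2n$ edges. Hence condition 3 has $2^{n+1}$ solutions for $\pi$ when $Q\equiv c\pmod 2$, and none otherwise. Thus
$$Z_{\rm test}=2^{2n\ell+n+1}\,\big|\{y\in L:Q(y)\equiv c\}\big|.$$
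Theorem 2.1 computes this number. Part 1 follows from $|Z_{\rm tile}|\le|D_{\rm tile}|^{2n}$. Since $Q(0)=0$, we have $Z_{\rm test}=0$ exactly when $c$ is odd and $Q$ vanishes on $L$.

For part 2, let $u,v$ be adjacent and of type $\tau$. Set $\xi_\tau=1$ on one edge between them, and $\nu=1$ on one edge leaving $\{u,v\}$. Set all other coordinates to 0. This point lies in $L$ and has $Q=1$.

For part 3, condition 1 forces every $\xi_\tau$ to be 0. It leaves only the coordinates $\alpha_C,\beta_C$ of an edge's own class. These are parametrized by the free bits $\mu(v)=\alpha_{\rm E}(v)=\alpha_{\rm N}(v)$. Condition 2 gives
$$\beta_{\rm W}(v)=\mu(\upsilon^{-1}\rho^{-1}v),\qquad \beta_{\rm S}(v)=\mu(\rho^{-1}\upsilon^{-1}v).$$
If the permutations commute, then $Q=0$. Otherwise the two arguments differ for some $v$, and the indicator function of the first argument gives $Q=1$. ∎

**Lemma 5.3.** *$\mathrm{Holant}(\mathcal F_f)\equiv_{\rm AP}f$. The reduction from $f$ uses only connected bipartite grids.*

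*Proof.* The torus of Lemma 5.1 is a bipartite oriented grid with $Z_{\rm test}=0$ and $Z_{\rm tile}=f(x)$. This gives the reduction from $f$.

For the other direction, take a connected grid. If $n\le2$ or $4^{-n}>\varepsilon/2$, exhaustive summation takes time polynomial in $1/\varepsilon$. Otherwise compute $Z_{\rm test}$. If it is nonzero, it is an $\varepsilon$-approximation by Lemma 5.2(1).

Suppose $Z_{\rm test}=0$. Then distinct adjacent vertices have different types, so their types determine the only possible class of an edge between them. A loop repeats a class. Hence $Z_{\rm tile}=0$ unless the grid is oriented. If it is oriented, Lemmas 5.2(3) and 5.1 express the value as 0 or as a product of at most $n$ values of $f$. We approximate these using the oracle. ∎

## 6 Domain Size 3

Let $\mathcal F$ be a finite set of symmetric, $\{0,\pm1\}$-valued signatures of arity 4 on $[q]=\{1,\dots,q\}$. Constants in this section depend only on $\mathcal F$.

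### 6.1 Hubs and Connectors

Put
$$m=2q+1,\qquad r=4m,\qquad w=2r+1,\qquad N=w^{r+2}.$$
We divide the *positions* $j\in[r]$ into four *ports* of $m$ positions each. For $J\subseteq[r]$, let $J_1,\dots,J_4\subseteq[m]$ be its parts in the four ports.

Position $j$ has a *plus size* $N+w^j$ and a *minus size* $N-w^j$. These sizes have three properties.

- **(S1)** Every size is divisible by $w$.
- **(S2)** If a multiset of plus sizes has the same sum as a set of distinct plus sizes, the two are equal. The same holds for minus sizes.
- **(S3)** The only multisets of sizes with sum $2N$ are the pairs $\{N+w^j,N-w^j\}$.

For (S2), any $r+1$ sizes have a larger sum than any $r$ sizes. A sum of at most $r$ sizes of one kind determines their number, because $rw^r<N/2$. It then determines their multiplicities as digits in base $w$. For (S3), there must be exactly two summands.

Let $t$ be a parameter, and put
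$$z=-t^{5N},\qquad B=(1+z)^m+3z^m.$$
We define functions on subsets $I\subseteq[m]$. Let $\psi(I)=2$ if $I=[m]$, and $\psi(I)=1$ otherwise. For $d\in[q]$, let $\varphi_d(I)$ be 1 if $I=\{2d-1\}$, be $-1$ if $I=\{2d\}$, and be 0 otherwise. For the bilinear form $(g,g')=\sum_I z^{|I|}g(I)g'(I)$ we have
$$(\psi,\psi)=B,\qquad(\psi,\varphi_d)=0,\qquad(\varphi_d,\varphi_{d'})=2z\,\delta_{dd'}. \tag{4}$$
For $\mathbf F\in\mathcal F$ define
$$h_{\mathbf F}(J)=\prod_{i=1}^4\psi(J_i)+z^{m+1}\sum_{d\in[q]^4}\mathbf F(d)\prod_{i=1}^4\varphi_{d_i}(J_i). \tag{5}$$
At most one term in the last sum is nonzero, so $h_{\mathbf F}\ge0$ for $0<t<1$.

We use the following symmetric Boolean signatures.

- A *plus hub* for $\mathbf F$ has arity equal to the sum of all plus sizes. If $s$ is the sum of the plus sizes of a set $J$, its value at Hamming weight $s$ is $t^sh_{\mathbf F}(J)$. It vanishes at all other weights. This is well defined by (S2).
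- A *minus hub* for $\mathbf F$ is defined in the same way using minus sizes.
- The *connector* has arity $2N$ and signature $[1,0,t^3,0,\dots,0,-t^{3N}]$. We call it *active* when all its inputs are 1.

Let $\Delta$ be the largest arity. Fix $0<t_0<1$ such that, for $|t|\le t_0$, these signatures satisfy the bound $\lambda/2$ of Proposition 2.3 and $|B-1|\le1/2$.

The set $\mathcal G$ consists of
$$\text{connector}\oplus B^{1/(2m)}\qquad\text{and}\qquad \text{hub}\oplus\big(\pm B^{T/(4Nm)}\big),$$
where $T$ is the arity of the hub and both signs are included. We will fix a rational $t\in(0,t_0]$ in Lemma 6.5.

Consider a connected grid with $n_c$ connectors, and put
$$X=\frac{n_c}{2}+\frac1{4N}\sum_{\text{hubs }u}\deg u .$$
By (1), its value is
$$\mathrm{Holant}_\Omega=Z(V)+\sigma B^{X/m}, \tag{6}$$
where $\sigma=\pm1$ is the product of the chosen signs.

### 6.2 Regular Grids

A connector is *proper* if, for some $j$, it has $N+w^j$ edges to one plus hub and $N-w^j$ edges to one minus hub. We say that it occupies position $j$ at both hubs. A hub is *complete* if all its edges lead to proper connectors. By (S2), a complete hub has exactly one connector at each position.

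Let $V_1$ consist of the complete hubs and the proper connectors whose two hubs are complete. A *link* is a set of $m$ connectors in $V_1$ that fills one port at each of two hubs. Distinct links are disjoint. Let $V_2$ be obtained from $V_1$ by removing the connectors that lie in no link. Put
$$d_1=|V\setminus V_1|,\qquad d_2=|V_1\setminus V_2|.$$
The grid is *regular* if $d_1=d_2=0$.

**Lemma 6.1.** *For $W=V_1$ or $W=V_2$, every assignment contributing to $Z(W)$ makes each connector active or identically zero. Moreover,*
$$Z(W)=\sum_Y z^{|Y|}\prod_{\text{hubs }u\in W}h_{\mathbf F_u}(J_u(Y)), \tag{7}$$
*where $Y$ ranges over sets of connectors in $W$, and $J_u(Y)$ is the set of positions they occupy at $u$.*

*Proof.* Suppose a connector has Hamming weight 2. At one of its hubs, the connectors of weight 2 contribute a total between 1 and $2r<w$. By (S1), that hub has a Hamming weight not divisible by $w$, so its value is 0.

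An active connector contributes $-t^{3N}$ itself and $t^{2N}$ at its hubs. The product is $z$. ∎

A regular grid determines a grid $\Omega'$ over $\mathcal F$, whose vertices are the hubs and whose edges are the links.

**Lemma 6.2.** *If a connected regular grid has $n$ hubs, then*
$$Z(V)=B^{X/m}+(4z^{m+3})^n\,\mathrm{Holant}_{\Omega'}.$$
*If a connected grid is not regular and has $b$ links, then $Z(V_2)=B^b$.*

*Proof.* In (7) for $V_2$, choose one of the two terms of (5) at each hub, and sum over each link using (4). The result is 0 unless hubs joined by a link choose the same term.

In the regular case there are $2n$ links, and $X=n_c=2nm$. Choosing the first term everywhere gives $B^{2n}$. Choosing the second gives $z^{(m+1)n}(2z)^{2n}\mathrm{Holant}_{\Omega'}$.

Otherwise, consider a component of the graph formed by the complete hubs and the links. Some hub in it has a port that lies in no link. If not, this component with its connectors would be the entire grid, which would then be regular. All connectors at that port lie outside $V_2$. Since $\varphi_d(\varnothing)=0$, this hub must choose the first term, and so must its whole component. The total is $B^b$. ∎

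### 6.3 Irregular Grids

In this subsection the grid is connected and not regular. Let $n_1$ be the number of connectors in $V_1$. We write
$$\log\frac{Z(V)}{B^{X/m}}=A_1+A_2,$$
where
$$A_1=\log Z(V)-\log Z(V_1)-\frac{X-n_1}{m}\log B,\qquad A_2=\log Z(V_1)-\frac{n_1}{m}\log B.$$

**Lemma 6.3.** *There is a constant $c_1>0$ such that $A_1\ge c_1d_1t^{5N}$ for all sufficiently small $t>0$, uniformly over the grids.*

*Proof.* Let $n_p$ be the number of proper connectors. Then
$$X-n_p=\frac{n_c-n_p}{2}+\frac1{4N}\Big(\sum_{\text{hubs }u}\deg u-2Nn_p\Big).$$
The last bracket counts the half-edges at hubs that do not lead to proper connectors. Every vertex outside $V_1$ is an improper connector, an incomplete hub, or a neighbor of an incomplete hub. Consequently
$$\frac{d_1}{4N(\Delta+1)}\le X-n_p\le X-n_1=O(d_1). \tag{8}$$

Let $Z^0$ denote the Holant sums with all active states disabled. Lemma 6.1 gives $Z^0(V_1)=1$, so (3) gives $|\log Z^0(V)|\le d_1$ on the disk $|t|\le t_0$.

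Let $\Lambda$ be the set of connectors that have a loop. They are improper, so $|\Lambda|\le d_1$. For real $t>0$, all terms of $Z^0(V)$ are nonnegative. Choose one loop at each vertex of $\Lambda$, and set any subset of these loops to 1. This shows that
$$\log Z^0(V)\ge|\Lambda|\log(1+t^3). \tag{9}$$

For a connector $v$, define $y_v$ so that enabling the active state at $v$ alone changes $Z^0(V)$ to $Z^0(V)(1-y_v)$. Compare both sums with $Z^0(V-v)$ using Proposition 2.3(1). This gives $|y_v|\le4$ on the disk. Also $y_v\equiv0\pmod{t^{3N}}$, so $y_v=O(|t|^{3N})$.

Assignments with two active connectors have order at least $6N$ in $t$. Hence
$$\log Z(V)\equiv\log Z^0(V)-\sum_v y_v\pmod{t^{6N}}.$$

Suppose $v\notin\Lambda$ is the only active connector. It contributes $3N$ to the order in $t$. Each of its $2N$ edges adds at least 1 at a hub, or $3/2$ at a connector of weight 2. Any further edge of value 1 increases the order.

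Thus the order is at least $5N$. Equality requires that all edges of $v$ lead to hubs and that no other edge has value 1. By (S3), this assignment has nonzero weight exactly when $v$ is proper, and its weight is then $-t^{5N}$. Modulo $t^{5N+1}$, therefore, $y_v$ is $t^{5N}$ if $v$ is proper, and 0 if $v$ is improper and has no loop.

Equation (7) gives $\log Z(V_1)\equiv-n_1t^{5N}$ to the same order, and $\log B\equiv-mt^{5N}$. It follows that
$$g=A_1-\log Z^0(V)+\sum_{v\in\Lambda}y_v-(X-n_p)t^{5N}$$
vanishes modulo $t^{5N+1}$. By (3), (8) and the bounds above, $|g|=O(d_1)$ on the disk. The Schwarz lemma gives $g=O(d_1|t|^{5N+1})$.

Using (8) and (9), we obtain
$$A_1\ge|\Lambda|\big(\log(1+t^3)-O(t^{3N})\big)+d_1\Big(\frac{t^{5N}}{4N(\Delta+1)}-O(t^{5N+1})\Big).$$
This proves the lemma. ∎

**Lemma 6.4.** *There is a constant $c_2>0$ such that $A_2\ge c_2d_2t^{5Nm}$ for all sufficiently small $t>0$, uniformly over the grids.*

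*Proof.* The number of links is $b=(n_1-d_2)/m$. Lemma 6.2 gives
$$A_2=\log Z(V_1)-\log Z(V_2)-\frac{d_2}{m}\log B.$$
By (3), we have $|A_2|=O(d_2)$ on the disk.

Let $k$ be the number of ports of complete hubs whose $m$ connectors all lie in $V_1$. Each connector belongs to two ports, so $k\le2n_1/m$.

Evaluate (7) modulo $z^{m+1}$. The second term of (5) disappears. For $|Y|\le m$, the product over the hubs is 1 unless $Y$ fills a port. It is 4 if $Y$ is a link, and 2 if $Y$ fills just one port. Therefore
$$Z(V_1)\equiv(1+z)^{n_1}+(k+b)z^m\pmod{z^{m+1}}.$$
Since $\log B\equiv m\log(1+z)+3z^m$, we get
$$A_2\equiv\Big(k+b-\frac{3n_1}{m}\Big)z^m\pmod{z^{m+1}}.$$
The bracket is at most $-d_2/m$. Since $m$ is odd, $z^m=-t^{5Nm}$. Thus $A_2\equiv\theta t^{5Nm}\pmod{t^{5Nm+1}}$ for some $\theta\ge d_2/m$.

The bound on the disk gives $\theta=O(d_2)$. Applying the Schwarz lemma to $A_2-\theta t^{5Nm}$ yields
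$$A_2\ge \frac{d_2}{m}\,t^{5Nm}-O(d_2t^{5Nm+1}).$$
This proves the lemma. ∎

### 6.4 The Reductions

**Lemma 6.5.** *For a suitable rational $t$, we have $\mathrm{Holant}_3(\mathcal G)\le_{\rm AP}\mathrm{Holant}(\mathcal F)$. Conversely, $\mathrm{Holant}(\mathcal F)$ on connected bipartite grids is AP-reducible to $\mathrm{Holant}_3(\mathcal G)$.*

*Proof.* Fix a rational $t>0$ small enough for Lemmas 6.3 and 6.4. For a connected grid put $P=Z(V)/B^{X/m}$. By Proposition 2.3, $P$ is positive and can be approximated in polynomial time. By (6), the Holant value is $B^{X/m}(P+\sigma)$.

If $\sigma=1$, an approximation of $P$ gives an approximation of $P+1$.

If $\sigma=-1$ and the grid is not regular, then $d_1+d_2\ge1$. The two lemmas give $P\ge1+\kappa$ for a constant $\kappa>0$. Hence $P-1\ge\kappa P/(1+\kappa)$, and an approximation of $P$ again suffices.

If $\sigma=-1$ and the grid is regular, Lemma 6.2 gives
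$$\mathrm{Holant}_\Omega=(4z^{m+3})^n\,\mathrm{Holant}_{\Omega'}, \tag{10}$$
and we query the oracle. Regularity can be tested in polynomial time, so this completes the first reduction.

Conversely, let $\Omega'$ be a connected bipartite grid over $\mathcal F$. It is 4-regular, so we can find a proper edge coloring with four colors in polynomial time. Replace the vertices on one side by plus hubs, and those on the other side by minus hubs. Replace each edge of color $i$ by a link at port $i$. Choose the negative $\mathsf R$-value at exactly one hub.

The resulting grid is regular and has $\sigma=-1$. Since the signatures of $\mathcal F$ are symmetric, the assignment of ports does not change $\mathrm{Holant}_{\Omega'}$. Equation (10) gives the reduction. ∎

## 7 Nonnegative Signatures on Domain Size 6

**Lemma 7.1.** *Let $\mathcal F$ be a finite set of $\{0,1\}$-valued signatures of arity 4 on $[q]$. There is a finite set $\mathcal H$ of nonnegative signatures on domain size 6 with $\mathrm{Holant}_6(\mathcal H)\equiv_{\rm AP}\mathrm{Holant}(\mathcal F)$.*

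*Proof.* Put $m=\max(q,2)$, and use the domain $\mathbb F_2^2\sqcup\{0',1'\}$. For $\mathbf F\in\mathcal F$ and $b\in\mathbb F_2$, we define a signature with four ports of $m$ variables each. It vanishes on inputs that meet both parts of the domain.

On inputs from $\{0',1'\}$, let $d_i$ be the number of entries $1'$ in port $i$. The value is
$$\mathbf F(d_1,\dots,d_4)\prod_{i=1}^4\binom m{d_i}^{-1/2}$$
if all $d_i\in[q]$, and 0 otherwise.

On inputs $(\pi_j,\mu_j)\in\mathbb F_2^2$, let $k_i$ be the number of entries with $\mu_j=1$ in port $i$. The value is the indicator of
$$\sum_j\pi_j\equiv b+\sum_{i=1}^4\binom{k_i}{2}\pmod 2.$$

A connected grid with $n$ vertices has $2mn$ edges. Its value is $Z'+Z_{\rm test}$, according to the part of the domain used. Let $Q(\mu)$ be the sum of the terms $\binom{k_i}2$ over all ports, modulo 2. This is a polynomial of degree at most 2, and summing over $\pi$ gives
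$$Z_{\rm test}=2^{2mn-n+1}\,\Big|\Big\{\mu:Q(\mu)=\sum_v b_v\Big\}\Big|.$$
By Theorem 2.1, this is computable in polynomial time. If it is nonzero, it is at least $2^{4mn-n-1}$. Since $Z'\le2^{2mn}$, we then have $Z'\le4^{-n}Z_{\rm test}$. As in Lemma 5.3, we either output $Z_{\rm test}$ or use exhaustive summation.

The polynomial $Q$ vanishes identically exactly when every port has all its edges going to one other port. Indeed, paired ports contribute equal terms. Conversely, $Q=1$ if we set $\mu=1$ only on an edge with both ends in one port. If there is no such edge, $Q=1$ if we set $\mu=1$ only on two edges going from one port to two different ports.

Thus $Z_{\rm test}=0$ exactly when the ports are paired and $\sum_v b_v=1$. The pairs then define a grid $\Omega'$ over $\mathcal F$. A symbol $d$ on an edge of $\Omega'$ has $\binom md$ encodings, which cancel the two normalizing factors. Hence $Z'=\mathrm{Holant}_{\Omega'}$.

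Every connected grid over $\mathcal F$ arises in this way, by replacing each edge with $m$ parallel edges and setting $b=1$ at one vertex. This gives both reductions. ∎

## 8 Proof of the Main Theorem

*Proof of Theorem 3.1.* Let $f\in\mathrm{GapP}$. The signatures in $\mathcal F_f$ are symmetric, have arity 4, and take values in $\{0,\pm1\}$. Apply Section 6 to obtain $\mathcal G$. Lemmas 5.3 and 6.5 give
$$\mathrm{Holant}_3(\mathcal G)\le_{\rm AP}\mathrm{Holant}(\mathcal F_f)\le_{\rm AP}f.$$
The reduction from $f$ in Lemma 5.3 uses only connected bipartite grids, so Lemma 6.5 also gives $f\le_{\rm AP}\mathrm{Holant}_3(\mathcal G)$.

If $f\in\#\mathrm P$, then $\mathcal F_f$ is $\{0,1\}$-valued. Part 1 is Lemma 5.3, and part 2 follows from Lemma 7.1. ∎

*Proof of Corollary 3.2.* By Theorem 3.1, each of the three classes meets every AP-equivalence class of #P. By Theorem 2.2 there are infinitely many of these. The #P functions with an FPRAS form one equivalence class. Those to which #SAT reduces form another, since every #P function is AP-reducible to #SAT [13]. Any further class gives the required problem. ∎
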